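\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aq}{\mathcal{A}_q}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sur}{\mathcal{S}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\CLname}{\c{C}anak\c{c}\i--Lampe}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[A short proof of the type $A$ and Kronecker expansion formula]
{A short proof of the expansion formula for type $A$ and Kronecker quantum cluster algebras}
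\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of \CLname's snake graph formula for quantum cluster algebras of type $A$ and of Kronecker type. In type $A$, one exchange relation per arc shows that quantization does not change the Laurent coefficients. In the Kronecker type, we write the elements as sums of words in three monomials and identify each word, together with its power of $q$, with one perfect matching. The quantum binomial formula, on which the original proof depends, becomes a corollary.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

The cluster algebras of Fomin--Zelevinsky \cite{FZ,FZ2} have recursively defined generators, and a basic problem is to expand these generators in an initial cluster. For the surface cluster algebras of Fomin--Shapiro--Thurston \cite{FST} the problem was solved by Musiker--Schiffler \cite{MS} and Musiker--Schiffler--Williams \cite{MSW}, following \cite{MP,S}: the terms of the expansion correspond to the perfect matchings of a \emph{snake graph}.

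In the quantum cluster algebras of Berenstein--Zelevinsky \cite{BZ}, Laurent monomials are replaced by the basis elements $M[a]$ of a quantum torus, and every term needs a power of $q$. \CLname\ \cite{CL} found these powers for two kinds of surfaces. The purpose of this article is to give a short proof of their theorem.

\bigskip

Let $\Sur$ be a disc with marked points on its boundary, or an annulus with one marked point on each boundary component. Fix a triangulation, and let $\Aq$ be the associated quantum cluster algebra with principal quantization. A perfect matching $P$ of a snake graph determines an exponent vector $\nu(P)$, see Section~\ref{Sec:Snake}.

\begin{thmIntro}[{\cite[Theorem A]{CL}}; Theorem~\ref{Thm:A}, Theorem~\ref{Thm:K}]\label{Thm:Main}
The element $x_\gamma\in\Aq$ of a (generalized) arc $\gamma$ with snake graph $\SG_\gamma$ satisfies
\[
x_\gamma=\sum_{P\models\SG_\gamma}q^{\Omega(P)}M[\nu(P)].
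\]
Here $\Omega=0$ for the disc, and $\Omega$ is the explicit function of Definition~\ref{Def:Omega} for the annulus.
\end{thmIntro}

For the disc, the proof in \cite{CL} rests on Tran's computation of quantum $F$-polynomials \cite{T}. For the annulus, it uses sign-coherence and tropical duality to find the exchange relations, and then a quantum binomial formula obtained along the lines of Lampe \cite{L}. It derives two coupled recursions for the sums over matchings and compares them with the quantum Pascal rule.

Several other approaches are available. Rupel \cite{R} quantizes Schiffler's path formula in type $A$ and proves a coefficient-free quantum binomial formula in the Kronecker type. Huang \cite{H} and Xu--Yu \cite{XY} treat all unpunctured surfaces by following an expansion through flips of the triangulation. Their exponents are defined differently from $\Omega$, and Yu \cite{Y} shows by a further induction that Huang's sum agrees with the one above in the Kronecker type. Ding--Xu--Chen \cite[Theorems 3.6 and 3.8]{DXC} use multiplication theorems for quantum cluster characters to prove the two coupled recursions for cluster variables and Chebyshev polynomials. Their link to perfect matchings is again \cite[Lemma 4.16]{CL}.

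\bigskip

Our proof uses none of these tools. For the disc, we choose an exchange relation in which each term has at most one non-initial factor. Such a relation only translates exponent vectors, so it cannot create a power of $q$. For the annulus, $x_\gamma$ is, up to a monomial factor, a sum of words in three $q$-commuting monomials $U,V,W$ which avoid the subword $UW$. A perfect matching gives such a word if we read its tiles of weight $1$ from left to right and its tiles of weight $2$ \emph{from right to left}. With this reading Theorem~\ref{Thm:Main} holds term by term, and no recursion on snake graphs or on coefficients is needed.

Apart from the foundations required to define $x_\gamma$, the only result we quote is the commutative expansion formula for the disc, which is also background in \cite{CL}. We cover every triangulation of the disc, and we include the Kronecker variables with negative indices, which are left to a remark in \cite{CL}.

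Some of our ingredients are known. The induction for the disc is the one Schiffler \cite{S} uses at $q=1$. Lemma~\ref{Lem:Linear}, which we prove anew, is \cite[Lemma 4.10]{CL}; its commutative version is the basis of Zelevinsky's note \cite{Z}. The Chebyshev description of the elements of self-crossing arcs appears in \cite{DXC}. Solving the linear recursion by words is a form of the path model of Di Francesco--Kedem \cite{DK}, and the count in Corollary~\ref{Cor:Binomial} at $q=1$ was carried out by Musiker--Propp \cite{MP}. To our knowledge, the term-by-term identity of Lemma~\ref{Lem:Term} is new.

\bigskip

Section~\ref{Sec:Background} fixes the notation and records one lemma on quantum tori. Section~\ref{Sec:A} deals with the disc and Section~\ref{Sec:K} with the annulus.

\section{Background on quantum seeds and snake graphs}\label{Sec:Background}

\subsection{Quantum cluster algebras}

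We follow \cite{BZ}. Let $\Lambda$ be a skew-symmetric integer $m\times m$ matrix. The \emph{based quantum torus} $T(\Lambda)$ has the $\ZZ[q^{\pm1/2}]$-basis $\{M[a]\mid a\in\ZZ^m\}$ and the product
\[
M[a]M[b]=q^{\frac12a^T\Lambda b}M[a+b].
\]
We write $\mathcal F$ for its skew field of fractions.

\begin{defn}[Normalized products]
If $f_1,\dots,f_l\in\mathcal F$ are non-zero and $q$-commute, say $f_if_j=q^{\lambda_{ij}}f_jf_i$, then we put
\[
[f_1\cdots f_l]=q^{-\frac12\sum_{i<j}\lambda_{ij}}f_1\cdots f_l.
\]
\end{defn}

A normalized product does not depend on the order of its factors and may be formed in stages. It is preserved by anti-automorphisms of $\mathcal F$ that fix $q^{1/2}$. Moreover, $[M[a]M[b]]=M[a+b]$.

Let $B=(b_{ij})$ be an integer $m\times n$ matrix \emph{compatible} with $\Lambda$, that is, $B^T\Lambda=(D\ \ 0)$ with $D$ diagonal and positive. The initial quantum cluster is $(x_1,\dots,x_n,y_1,\dots,y_{m-n})=(M[e_1],\dots,M[e_m])$, where the $y_i$ are frozen. We abbreviate $y^c=M[0,c]$ for $c\in\ZZ^{m-n}$. Given a quantum seed with cluster $(z_1,\dots,z_m)$ and exchange matrix $(b_{ij})$, the \emph{mutation} at $k\le n$ replaces $z_k$ by
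\begin{equation}\label{Eq:Mutation}
\Bigl[z_k^{-1}\prod_{b_{ik}>0}z_i^{b_{ik}}\Bigr]+\Bigl[z_k^{-1}\prod_{b_{ik}<0}z_i^{-b_{ik}}\Bigr].
\end{equation}
It changes the signs in row and column $k$ of the matrix and adds $(b_{ik}|b_{kj}|+|b_{ik}|b_{kj})/2$ to every other entry $b_{ij}$. The normalized Laurent monomials in any cluster obtained in this way again form the basis of a based quantum torus. The variables of all these clusters generate the $\ZZ[q^{\pm1/2}]$-algebra $\Aq$. The \emph{principal quantization} of a skew-symmetric matrix $\widetilde B$ is
\[
B=\begin{pmatrix}\widetilde B\\ I\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&-I\\ I&-\widetilde B\end{pmatrix}.
\]

\begin{lemma}\label{Lem:Shift}
Let $f=\sum_b\kappa_bM[b]$ be a non-zero element of a based quantum torus, and suppose that $fM[a]=q^\lambda M[a]f$. Then $M[b]M[a]=q^\lambda M[a]M[b]$ whenever $\kappa_b\neq0$, and
\[
[fM[a]]=\sum_b\kappa_bM[a+b].
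\]
\end{lemma}

\begin{proof}
Comparing the coefficients of $M[a+b]$ in the hypothesis gives $b^T\Lambda a=\lambda$ whenever $\kappa_b\neq0$. Hence $q^{-\lambda/2}M[b]M[a]=M[a+b]$ for these $b$.
\end{proof}

\subsection{Surfaces and snake graphs}\label{Sec:Snake}

Let $\T=\{\tau_1,\dots,\tau_n\}$ be a triangulation of $\Sur$, and suppose that the upper $n\times n$ part of $B$ is its signed adjacency matrix. Then seeds correspond to triangulations, mutations to flips, and cluster variables $x_\gamma$ to arcs $\gamma$, see \cite{FZ2,FST}. The upper part of each exchange matrix is the signed adjacency matrix of the corresponding triangulation. The same holds for quantum seeds, because the quantum and the commutative exchange graphs coincide \cite[Theorem 6.1]{BZ}. We put $x_\gamma=1$ for a boundary segment $\gamma$. A \emph{generalized arc} may cross itself; it is taken up to homotopy and without contractible kinks.

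The snake graph $\SG_\gamma$ of $\gamma\notin\T$ has one square tile for each crossing of $\gamma$ with $\T$. A crossing with $\tau_i$ gives a tile of \emph{weight} $i$, whose edges are weighted by the sides of the quadrilateral around $\tau_i$. Boundary segments carry no weight. Consecutive tiles are drawn with opposite orientations and are glued along the third side of the triangle between the two crossings.

We write $P\models\SG_\gamma$ if $P$ is a perfect matching, and $P_{min}$ for the minimal one \cite{MSW}. A tile is \emph{twisted} in $P$ if it is enclosed by a cycle of the symmetric difference of $P$ and $P_{min}$. For $1\le i\le n$ the vector $\nu(P)\in\ZZ^{2n}$ has the entries
\begin{align*}
\nu(P)_i&=\#\{\text{edges of weight $i$ in $P$}\}-\#\{\text{tiles of weight $i$}\},\\
\nu(P)_{n+i}&=\#\{\text{twisted tiles of weight $i$}\}.
\end{align*}
Let $\mathbf x^a$ denote the Laurent monomial with exponent $a$ in commuting variables $x_i,y_i$.

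\begin{theorem}[{\cite[Theorem 3.1]{MS}, \cite[Theorem 4.9]{MSW}}]\label{Thm:Classical}
In the commutative cluster algebra of a triangulated disc with principal coefficients, the cluster variable of an arc $\gamma\notin\T$ is $\sum_{P\models\SG_\gamma}\mathbf x^{\nu(P)}$.
\end{theorem}

\section{The expansion formula in type A}\label{Sec:A}

Let $\Sur$ be a disc, drawn as a convex polygon with straight arcs, and let $\T$ be any triangulation. The frozen rows of $B$ and the compatible matrix $\Lambda$ may be arbitrary.

\begin{theorem}\label{Thm:A}
Let $\Phi$ be the additive map with $\Phi(\mathbf x^a)=M[a]$, and let $x^{cl}_\gamma$ be the commutative cluster variable of an arc $\gamma$. Then $x_\gamma=\Phi(x_\gamma^{cl})$. In particular, for the principal quantization and $\gamma\notin\T$ we have
\[
x_\gamma=\sum_{P\models\SG_\gamma}M[\nu(P)].
\]
\end{theorem}

\begin{proof}
We use induction on the number of arcs of $\T$ crossed by $\gamma$. The claim is clear for arcs of $\T$ and for boundary segments. Otherwise let $\gamma$ run from the vertex $o$ to the vertex $t$, and let $\tau=uv$ be the last arc of $\T$ that it crosses. Then $uvt$ is a triangle of $\T$.

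An arc of $\T$ which crosses $ou$ enters the triangle bounded by $ou$, $\tau$ and $\gamma$. It cannot leave through $\tau$, so it crosses $\gamma$. Since $\tau$ crosses $\gamma$ but not $ou$, the induction hypothesis applies to $ou$. Likewise it applies to $ov$.

Choose a triangulation containing the quadrilateral $outv$ with diagonal $\tau$, and flip $\tau$. By \eqref{Eq:Mutation} there are vectors $c,c'$ such that
\[
x_\gamma=[x_{ou}\,x_{vt}\,x_\tau^{-1}y^c]+[x_{ov}\,x_{ut}\,x_\tau^{-1}y^{c'}].
\]
Each of $x_{vt},x_{ut},x_\tau$ is an initial variable or $1$. So the relation has the form
\[
x_\gamma=[x_{ou}M[a]]+[x_{ov}M[a']].
\]
The commutative seed has the same exchange matrix, hence $x_\gamma^{cl}=x_{ou}^{cl}\mathbf x^a+x_{ov}^{cl}\mathbf x^{a'}$. The induction hypothesis and Lemma~\ref{Lem:Shift} now give
\[
x_\gamma=\Phi(x_{ou}^{cl}\mathbf x^a)+\Phi(x_{ov}^{cl}\mathbf x^{a'})=\Phi(x_\gamma^{cl}).
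\]
The last assertion follows from Theorem~\ref{Thm:Classical}.
\end{proof}

\section{The expansion formula in the Kronecker type}\label{Sec:K}

\subsection{The setup}

For the annulus the principal quantization is
\[
B=\begin{pmatrix}0&2\\-2&0\\1&0\\0&1\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&0&-1&0\\0&0&0&-1\\1&0&0&-2\\0&1&2&0\end{pmatrix}.
\]
The clusters are $(x_k,x_{k+1},y_1,y_2)$ with $k\in\ZZ$. Write $c^{\pm}=\max(\pm c,0)$, taken entrywise. By the mutation rule, the exchange matrix of this cluster has the columns $(0,-2,c_{k+1})$ and $(2,0,-c_k)$, where $c_1=(0,-1)$, $c_2=(1,0)$ and $c_{k-1}+c_{k+1}=2c_k^+$. Thus
\[
c_k=(k-1,k-2)\quad(k\ge1),\qquad c_{-n}=(n-1,n)\quad(n\ge0),
\]
and the exchange relations are
\begin{equation}\label{Eq:Exchange}
x_{k\pm1}=[x_{k\mp1}^{-1}\,x_k^2\,y^{c_k^-}]+[x_{k\mp1}^{-1}\,y^{c_k^+}].
\end{equation}
Note that $c_k^-=0$ unless $k\in\{0,1\}$.

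\begin{defn}[The three letters]
We put
\[
U=M[-1,1,0,0],\qquad V=M[-1,-1,1,0],\qquad W=M[1,-1,1,1],
\]
and $Y=M[0,0,1,1]=qy_1y_2$.
\end{defn}

From $\Lambda$ we read off the relations
\begin{equation}\label{Eq:Commute}
\begin{aligned}
UV&=qVU,&\qquad VW&=qWV,&\qquad UW&=WU=Y,\\
x_2U&=Ux_2,& x_2V&=Vx_2,& x_2W&=q^{-1}Wx_2.
\end{aligned}
\end{equation}

\begin{defn}[Elements of self-crossing arcs]\label{Def:s}
Let $s_0=1$, $s_1=U+V+W$ and $s_{n+1}=s_ns_1-s_{n-1}Y$ for $n\geq 1$. If $\gamma$ joins a marked point to itself and winds $n+1$ times around the annulus, then we put $x_\gamma=s_n$.
\end{defn}

Multiplying $x_0=M[0,-1,0,0]+M[2,-1,0,1]$ by $x_3=M[-1,2,0,0]+M[-1,0,1,0]$ gives $s_1=x_0x_3-q^{3/2}x_1x_2y_2$. Hence every $s_n$ lies in $\Aq$, without inverting frozen variables. In \cite{CL} the element $s_n$ is defined as a sum over matchings, and the assertion is that this sum lies in $\Aq$. Theorem~\ref{Thm:K} shows that the two definitions agree, and so proves that assertion.

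\subsection{An expansion via words}

\begin{lemma}\label{Lem:Linear}
For $k\ge1$ we have $x_{k+2}=x_{k+1}s_1-x_kY$.
\end{lemma}

\begin{proof}
Consider the monomials
\[
U_k=[x_k^{-1}x_{k+1}],\qquad V_k=[x_k^{-1}x_{k+1}^{-1}y^{c_{k+1}}],\qquad W_k=[x_kx_{k+1}^{-1}Y],
\]
which are $U,V,W$ for $k=1$. Take the two relations \eqref{Eq:Exchange} between $x_k$ and $x_{k+2}$. Form the normalized product of the one for $x_{k+2}$ with $x_{k+1}^{-1}$, and of the one for $x_k$ with $[x_{k+1}^{-1}Y]$. By Lemma~\ref{Lem:Shift} we get
\[
U_{k+1}=U_k+V_k,\qquad W_k=W_{k+1}+V_{k+1}.
\]
Therefore $U_k+V_k+W_k=U_{k+1}+W_k=U_{k+1}+V_{k+1}+W_{k+1}$, and so $U_{k+1}+W_k=s_1$ for all $k\ge1$.

Next, $U_k$ commutes with $x_k$, $x_{k+1}$ and $Y$. This is true for $k=1$. If it is true for $k$, then $U_{k+1}$ commutes with $x_{k+1}$ and $Y$ by Lemma~\ref{Lem:Shift}, because it $q$-commutes with them and has $U_k$ as a term. It then also commutes with $x_{k+2}=[x_{k+1}U_{k+1}]$. It follows that $x_{k+1}=x_kU_k$ and $U_kW_k=Y$. Hence
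\[
x_{k+1}s_1=x_{k+1}U_{k+1}+x_kU_kW_k=x_{k+2}+x_kY.\qedhere
\]
\end{proof}

\begin{defn}[Admissible words]
A word in the letters $U,V,W$ is \emph{admissible} if no $U$ is immediately followed by $W$. We evaluate words as products in $T(\Lambda)$.
\end{defn}

\begin{prop}\label{Prop:Words}
Let $n\ge0$. Then $s_n$ is the sum of all admissible words of length $n$, and $x_2^{-1}x_{n+2}$ is the sum of those which do not begin with $W$.
\end{prop}

\begin{proof}
Let $f_n$ be either of the two sums. The claims hold for $n=0,1$, since $x_3=x_2(U+V)$. For $n\ge1$, append a letter in all possible ways to the words in $f_n$. We obtain the words in $f_{n+1}$, and in addition the words in $f_{n-1}$ followed by $UW$. Thus $f_ns_1=f_{n+1}+f_{n-1}Y$. This is the recursion of Definition~\ref{Def:s} and of Lemma~\ref{Lem:Linear}.
\end{proof}

\subsection{From words to perfect matchings}

Every snake graph of the annulus is a horizontal row of tiles of alternating weights. The horizontal edges of a tile of weight $1$ have weight $2$ and vice versa, and the vertical edges have no weight. The matching $P_{min}$ is the one containing all edges of weight $2$.

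Let $\SG_n$ and $\SH_n$ be the rows of $2n+1$ and $2n$ tiles which begin with weight $1$, and let $\SG_n'$ and $\SH_n'$ arise from them by interchanging the weights. Then $\SG_n$ belongs to $x_{n+3}$ and $\SG_n'$ belongs to $x_{-n}$. The graphs $\SH_n$ and $\SH_n'$ belong to $s_n$, according to the orientation of the arc.

\begin{defn}[Exponents of matchings]\label{Def:Omega}
Consider one of these graphs, with $a$ tiles of weight $1$ and $b$ tiles of weight $2$. Write $i(G)=i$ if $G$ is the $i$-th tile of its weight from the left. We put
\[
\alpha(G)=\begin{cases}i(G)-\frac{a+1}2&\text{if $G$ has weight $1$},\\[2pt]
\frac{b+1}2-i(G)&\text{if $G$ has weight $2$},\end{cases}
\qquad\qquad
\Omega(P)=\sum_{G\text{ twisted in }P}\alpha(G).
\]
\end{defn}

\begin{rem}
On $\SG_n$ and $\SH_n$ this is the function of \cite[Definition 4.14]{CL}, with the tiles renumbered. In the numbering used there, the value $(i-1)/2$ printed for the tiles of weight $1$ in $\SH_n$ should read $(i+1)/2$. The latter value is the one in the accompanying figure of $\SH_3$ and in the discussion of $\SH_1$.
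\end{rem}

A perfect matching $P$ contains both horizontal edges of a tile or neither, because an even number of vertices lies to the left of the centre of the tile. In the first case we call the tile \emph{flat}. Suppose that $P$ has $r$ flat tiles of weight $1$ and $p$ flat tiles of weight $2$. A tile is twisted exactly when its top edge lies in just one of $P$ and $P_{min}$. So the twisted tiles are the non-flat tiles of weight $1$ and the flat tiles of weight $2$. Since $\alpha$ sums to zero over the tiles of weight $1$, we obtain
\begin{equation}\label{Eq:Flat}
\nu(P)=(2p-a,\,2r-b,\,a-r,\,p),\qquad
\Omega(P)=r\,\frac{a+1}2+p\,\frac{b+1}2-\sum_{G\text{ flat}}i(G).
\end{equation}

Now let the graph be $\SG_n$ or $\SH_n$, so that $\varepsilon=a-b$ is $1$ or $0$, respectively. Put $j=a-p-r$. Then $P$ has $a+b+1-2(p+r)=2j+1-\varepsilon$ vertical edges. They divide the row into \emph{gaps}, which we number $0,1,\dots,2j+1-\varepsilon$ from the left. If the $t$-th flat tile $G$ lies in gap $g$, then it is tile number $2t-1+g$ of the row. Hence
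\begin{equation}\label{Eq:Gap}
\text{$G$ has weight $1$ if and only if $g$ is even,}\qquad\text{and}\qquad i(G)=t+\lfloor g/2\rfloor.
\end{equation}

\begin{defn}[The word of a matching]
For $0\le h\le j$ let $r_h$ and $p_h$ be the numbers of flat tiles in the gaps $2h$ and $2h+1$, where $p_j=0$ if $\varepsilon=1$. We put
\[
w(P)=(W^{p_j}U^{r_0})\,V\,(W^{p_{j-1}}U^{r_1})\,V\cdots V\,(W^{p_0}U^{r_j}).
\]
\end{defn}

Notice that the numbers $p_h$ appear in reverse order.

\begin{lemma}\label{Lem:Term}
The map $w$ is a bijection from the perfect matchings of $\SH_n$ to the admissible words of length $n$, and from the perfect matchings of $\SG_n$ to the admissible words of length $n+1$ which do not begin with $W$. In both cases
\[
x_2^{\varepsilon}\,w(P)=q^{\Omega(P)}M[\nu(P)].
\]
\end{lemma}

\begin{proof}
A perfect matching is an arbitrary succession of vertical edges and flat tiles which fills the row. So it is specified by non-negative integers $j,r_h,p_h$, subject only to $j+\sum_h(r_h+p_h)=a$, and to $p_j=0$ if $\varepsilon=1$. Cutting a word at its letters $V$ shows that the same data specify the words in the statement.

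Substituting \eqref{Eq:Gap} into \eqref{Eq:Flat} and summing over $t=1,\dots,p+r$ gives
\begin{equation}\label{Eq:OmegaGaps}
\Omega(P)=\sum_{h=0}^j(r_h+p_h)\Bigl(\frac j2-h\Bigr)-\frac{\varepsilon p}2.
\end{equation}
On the other hand, $x_2^\varepsilon w(P)$ is a power of $q$ times
\begin{equation}\label{Eq:Monomial}
[x_2^\varepsilon\,U^rV^jW^p]=M[2p-a,\,2r-b,\,a-r,\,p]=M[\nu(P)].
\end{equation}
We find the exponent from \eqref{Eq:Commute}. A letter of $U^{r_h}$ has $j-h$ letters $V$ on its right and $h$ on its left, so it contributes $j/2-h$. A letter of $W^{p_h}$ has $j-h$ letters $V$ on its left and $h$ on its right, so it also contributes $j/2-h$. The factor $x_2^\varepsilon$ contributes $-\varepsilon p/2$. The total is \eqref{Eq:OmegaGaps}.
\end{proof}

\begin{ex}
The five perfect matchings of $\SG_1$ have their flat tiles in the positions $\{1,3\}$, $\{1\}$, $\{3\}$, $\varnothing$ and $\{2\}$. Their words are $UU$, $UV$, $VU$, $VV$ and $VW$, and
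\[
x_4=M[-2,3,0,0]+(q^{1/2}+q^{-1/2})M[-2,1,1,0]+M[-2,-1,2,0]+M[0,-1,2,1].
\]
\end{ex}

\begin{theorem}\label{Thm:K}
Let $n\ge0$. The sum $\sum_{P\models\SG}q^{\Omega(P)}M[\nu(P)]$ is equal to
\begin{itemize}
\item[(a)] $x_{n+3}$ for $\SG=\SG_n$, and $s_n$ for $\SG=\SH_n$;
\item[(b)] $x_{-n}$ for $\SG=\SG_n'$, and $s_n$ for $\SG=\SH_n'$.
\end{itemize}
In particular, it always lies in $\Aq$.
\end{theorem}

\begin{proof}
Part (a) is Proposition~\ref{Prop:Words} combined with Lemma~\ref{Lem:Term}.

We deduce part (b) by symmetry. The monomial $z=M[1,0,-1,0]$ commutes with $V$ and $W$, and $zU=qUz$. So $(z,W,V,U)$ satisfies the relations \eqref{Eq:Commute} of $(x_2,U,V,W)$ with all products reversed. The exponent vectors of either quadruple form a basis of $\ZZ^4$. Hence there is an anti-automorphism $\theta$ of $\mathcal F$ which fixes $q^{1/2}$ and sends $(x_2,U,V,W)$ to $(z,W,V,U)$. By \eqref{Eq:Monomial},
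\[
\theta(M[\nu(P)])=[z^\varepsilon\,W^rV^jU^p]=M[2r-b,\,2p-a,\,b-p,\,r].
\]
By \eqref{Eq:Flat}, interchanging the weights has the same effect on $\nu(P)$ and does not change $\Omega(P)$. So $\theta$ maps the sums in (a) to the sums in (b).

The map $\theta$ fixes the commuting elements $s_1$ and $Y$, hence every $s_n$. It remains to show that $\theta(x_{n+3})=x_{-n}$. From $y_1=[x_2^2U^{-1}V]$ we get $\theta(y_1)=y^{(-2,-1)}$, so $\theta$ sends $y^{c_{n+3}}=[y_1Y^{n+1}]$ to $y^{c_{-n}}$. Using \eqref{Eq:Exchange} we find
\[
\theta(x_3)=(W+V)z=x_0,\qquad
\theta(x_4)=[z^{-1}x_0^2]+[z^{-1}y_1^{-1}]=[x_1^{-1}x_0^2y_1]+x_1^{-1}=x_{-1}.
\]
For $n\ge1$ we have $c_{-n}^-=0$. By induction, $\theta$ therefore carries the expression \eqref{Eq:Exchange} for $x_{n+4}$ in terms of $x_{n+2},x_{n+3}$ to the expression for $x_{-n-1}$ in terms of $x_{-n+1},x_{-n}$.
\end{proof}

This completes the proof of Theorem~\ref{Thm:Main}. We finish by recovering the quantum binomial coefficients of \cite[Theorem 4.7 and Definition 4.11]{CL}; compare \cite{L,R}.

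\begin{cor}\label{Cor:Binomial}
Let $(a,b)=(n+1,n)$ for $x_{n+3}$ and $(a,b)=(n,n)$ for $s_n$. If $p+r\le n$, then the coefficient of $M[2p-a,2r-b,a-r,p]$ in this element is the product of symmetric quantum binomial coefficients
\[
\qbin{a-p}{r}\qbin{b-r}{p}.
\]
\end{cor}

\begin{proof}
Fixing $p$ and $r$ fixes $j$. In \eqref{Eq:OmegaGaps} the sequences $(r_0,\dots,r_j)$ and $(p_0,\dots,p_{j-\varepsilon})$ then vary independently, with sums $r$ and $p$. Apply to each of them the generating function of partitions in a rectangle,
\[
\sum_{m_0+\dots+m_l=m}q^{\sum_hm_h(l/2-h)}=\qbin{l+m}{m}.\qedhere
\]
\end{proof}

\begin{thebibliography}{MSW}

\bibitem[BZ]{BZ} A.~Berenstein, A.~Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005), 405--455.

\bibitem[\c{C}L]{CL} \.{I}.~\c{C}anak\c{c}\i, P.~Lampe, \emph{An expansion formula for type $A$ and Kronecker quantum cluster algebras}, arXiv:1807.07539.

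\bibitem[DK]{DK} P.~Di Francesco, R.~Kedem, \emph{Discrete non-commutative integrability: proof of a conjecture by M.~Kontsevich}, Int. Math. Res. Not. (2010), 4042--4063.

\bibitem[DXC]{DXC} M.~Ding, F.~Xu, X.~Chen, \emph{Recursive formulas for the Kronecker quantum cluster algebra with principal coefficients}, arXiv:2111.00182.

\bibitem[FST]{FST} S.~Fomin, M.~Shapiro, D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

\bibitem[FZ1]{FZ} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[FZ2]{FZ2} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem[H]{H} M.~Huang, \emph{Quantum cluster algebras from unpunctured triangulated surfaces: arbitrary coefficients and quantization}, arXiv:1807.06910.

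\bibitem[L]{L} P.~Lampe, \emph{A quantum cluster algebra of Kronecker type and the dual canonical basis}, arXiv:1002.2762.

\bibitem[MP]{MP} G.~Musiker, J.~Propp, \emph{Combinatorial interpretations for rank-two cluster algebras of affine type}, arXiv:math/0602408.

\bibitem[MS]{MS} G.~Musiker, R.~Schiffler, \emph{Cluster expansion formulas and perfect matchings}, J. Algebraic Combin. 32 (2010), 187--209, arXiv:0810.3638.

\bibitem[MSW]{MSW} G.~Musiker, R.~Schiffler, L.~Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011), 2241--2308, arXiv:0906.0748.

\bibitem[R]{R} D.~Rupel, \emph{On a quantum analogue of the Caldero--Chapoton formula}, arXiv:1003.2652.

\bibitem[S]{S} R.~Schiffler, \emph{A cluster expansion formula ($A_n$ case)}, arXiv:math/0611956.

\bibitem[T]{T} T.~Tran, \emph{$F$-polynomials in quantum cluster algebras}, Algebr. Represent. Theory 14 (2011), 1025--1061.

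\bibitem[XY]{XY} F.~Xu, Y.~Yu, \emph{Quantum cluster variables via canonical submodules}, arXiv:2412.11628.

\bibitem[Y]{Y} Y.~Yu, \emph{A module-theoretic interpretation of quantum expansion formula}, arXiv:2509.03909.

\bibitem[Z]{Z} A.~Zelevinsky, \emph{Semicanonical basis generators of the cluster algebra of type $A_1^{(1)}$}, Electron. J. Combin. 14 (2007), Note 4.

\end{thebibliography}

\end{document}
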